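\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thrmA}{Theorem A}
\newtheorem*{thrmB}{Theorem B}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\newtheorem{thrm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{rema*}{Remark}
\numberwithin{equation}{section}

\newcommand{\under}{\backslash}
\newcommand{\oL}{\mathtt{L}}
\newcommand{\oR}{\mathtt{R}}
\newcommand{\oC}{\mathtt{C}}
\let\ge=\geqslant
\let\le=\leqslant

\begin{document}

\title{Comparing braids in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for each~$n$, two $n$-strand braid words of length~$\ell$ can be compared in the Dehornoy order in time~$O(\ell)$ on a random access machine, and in time $O(\ell\log\ell)$ on a multitape Turing machine. The same bounds hold for the word problem of braid groups and of mapping class groups of punctured surfaces. The algorithm finds the signs of the coordinates of a curve diagram without computing these coordinates, by rearranging train track splitting sequences.
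\end{abstract}
\maketitle

This paper is about the cost of deciding which of two braids is the larger one in the standard left-invariant ordering of~$B_n$, the Dehornoy order~\cite{Dfb}. As an application of his alternating normal form, Dehornoy proved that, for each~$n$, words of length~$\ell$ can be compared in time~$O(\ell^2)$ \cite[Theorem~B]{Dal}. Quadratic bounds also come from Mosher's automatic structure \cite{Mos, FGRRW} and from Dynnikov's coordinates \cite{Dyn, DDRW}. Each of these methods performs about~$\ell$ operations on an object of size about~$\ell$.

For the word problem, the quadratic barrier was broken by Bell and Schleimer~\cite{BeS}, who build on~\cite{Dyo}. They solve it in every mapping class group in time $O(M(\ell)\log^2\ell)$ on a multitape Turing machine, where $M(\ell)$ is the cost of multiplying $\ell$-bit integers. This gives $O(\ell\log^3\ell)$. The multiplication algorithm announced in~\cite{OAI} lowers the exponent~$3$ very slightly, but no progress on multiplication can take it below~$2$. Their method computes coordinates of curves, so we regard it as the benchmark for the ordering as well.

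Here we do without long integers and obtain the following. We write~$\overline w$ for the braid represented by a word~$w$.

\begin{thrmA}
Given two $n$-strand braid words $u,v$ of length at most~$\ell$, one can decide deterministically which of $\overline u<\overline v$, $\overline u=\overline v$, $\overline u>\overline v$ holds

$(i)$ in time $n^{O(1)}\,\ell$ on a random access machine;

$(ii)$ in time $n^{O(1)}\,\ell\log\ell$ on a multitape Turing machine depending on~$n$.
\end{thrmA}

For fixed~$n$, the bound in~$(i)$ is optimal. Indeed, inverting any one letter of a trivial word makes it nontrivial, so all letters have to be read. The bound in~$(ii)$ saves a factor $\log^2\ell$ over~\cite{BeS}, in the same model of computation.

Theorem~A is deduced from a result on flips of triangulations, which also gives the same bounds for the word problem in mapping class groups of punctured surfaces (Corollary~\ref{C:MCG}).

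\begin{thrmB}
Fix an ideal triangulation of an oriented punctured surface, and a multicurve~$L$. Given a sequence of $\ell$~flips, the signs of the shear coordinates of~$L$ in all the successive triangulations can be computed in time~$O(\ell)$ on a random access machine, and in time $O(\ell\log\ell)$ on a multitape Turing machine.
\end{thrmB}

The coordinates may have a number of digits proportional to~$\ell$. We replace them with the list of left and right choices made when the associated train track is split, a kind of continued fraction expansion. A sequence of $m$~flips only needs the first $O(m)$ terms of this list, which allows for a recursion modelled on the half-gcd algorithm~\cite{Sch}, a model also followed in~\cite{BeS}. The new point is that two consecutive pieces of the computation can be merged in linear time.

This rests on two facts. First, splits commute with one another, so they can be reordered at no cost. Second, the shifts of a train track, which spoil the commutation, can be absorbed up to an error that does not accumulate. For complete train tracks, the commutation of splits and the coarse comparison between carrying and splitting were studied by Hamenst\"adt \cite{Ham, Han}. We need effective versions that allow central splits, and we prove them from scratch. Finally, the passage from~$(ii)$ to~$(i)$ is the simulation by table look-up of Hopcroft, Paul and Valiant~\cite{HPV}. Applied to~\cite{BeS}, it would remove only one of the three logarithms.

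Section~\ref{S:Split} introduces splitting sequences and their greedy form. In Section~\ref{S:Transport}, we move a splitting sequence from one track to a nearby track. Section~\ref{S:Absorb} contains the geometric argument that absorbs shifts. The algorithm is assembled in Section~\ref{S:Algo} and applied to braids in Section~\ref{S:Braid}. Section~\ref{S:Open} lists what remains open, in particular linear time on a Turing machine, which we do not achieve.

\begin{rema*}
A random access machine is here the usual unit cost machine with words of $O(\log(n\ell))$ bits, the input being given one letter per word.
\end{rema*}

\section{Splitting sequences}
\label{S:Split}

We use weighted trivalent train tracks~\cite{PeH} as purely combinatorial objects, with at most $N$~switches, where $N\ge2$. A quantity is called \emph{bounded} if it is at most a fixed polynomial in~$N$, and $O^*(f)$ stands for $N^{O(1)}(f+1)$. Until Section~\ref{S:RAM}, running times refer to a Turing machine with $O(N^2)$ tapes.

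\subsection{Tracks and moves}

\begin{defi}
A \emph{shape} consists of \emph{switches}, named by distinct elements of $\{1,\dots,N\}$, and of \emph{branches}. Each switch has three ports, called front, left and right, and the branches form a perfect matching of the set of all ports. A \emph{track} is a shape with a positive integer weight on each branch, such that, at each switch~$p$, the front weight is the sum of the left weight~$l_p$ and the right weight~$r_p$.
\end{defi}

One should think of a switch as merging its left and right branches into its front branch, left and right being those of an observer who looks towards the front. A branch is \emph{large} if it joins two fronts. There are three kinds of \emph{moves}.

A \emph{split} takes place at a large branch, and is named by the pair $\{p,q\}$ of its switches. Its \emph{outcome} is $\oR$, $\oL$ or~$\oC$ according as $r_q-l_p$, which equals $r_p-l_q$, is positive, negative or zero. The large branch is removed. In case~$\oR$, the branch end at the right port of each of the two switches is reattached to the front of the other one, and the two right ports are joined by a branch of weight $r_q-l_p$. Case~$\oL$ is the mirror image. In case~$\oC$, both switches are deleted, and the end at the left port of each is glued to the end at the right port of the other. Closed loops are discarded.

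A \emph{shift} at $(x,y)$ is possible when the front of~$y$ is joined to the right port of~$x$. Let $e_1,e_2,e_3$ be the branch ends at the left of~$x$, the left of~$y$, and the right of~$y$. We reattach them to the left of~$y$, the right of~$y$, and the right of~$x$ respectively, and we join the front of~$y$ to the left port of~$x$. The inverse operation is also called a shift at~$(x,y)$.

A \emph{renaming} applies a permutation of $\{1,\dots,N\}$ to the names of the switches.

The inverse of a split is a \emph{fold}. A \emph{path} is a sequence of tracks, each obtained from the previous one by a move or a fold. It is \emph{forward} if it has no fold, and it is a \emph{splitting sequence} if it consists of splits only. The end of a splitting sequence~$U$ that starts from~$\tau$ is denoted by~$\tau U$. In our algorithms, a path is stored as a list of shapes, moves and outcomes. \emph{The weights are not stored.}

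Starting from a switch and repeatedly following the front branch, we see increasing weights, so we reach a large branch. Hence the switches are arranged in planar binary trees, one at each end of each large branch, and the shifts are the rotations of these trees. Two tracks are \emph{similar} if they differ by shifts and a renaming. A tree with $k$~nodes can be rotated to a comb in fewer than $k$~steps, so at most $2N+1$ moves are then needed. We also note that a split decreases the total weight.

\subsection{The complement of a splitting sequence}

Let $U,W$ be splitting sequences from the same track. For every pair and every~$j$, we identify the $j$th split of that pair in~$U$ with its $j$th split in~$W$. This gives a meaning to $U\subseteq W$. We denote by $U\under W$ what remains of~$W$ when the splits that occur in~$U$ are deleted.

\begin{lemm}
\label{L:Compl}
If $U,W$ are splitting sequences from~$\tau$, then $U\under W$ is a splitting sequence from~$\tau U$. The sequences $U\,(U\under W)$ and $W\,(W\under U)$ differ by exchanges of consecutive splits with disjoint pairs. They give each split the same outcome, and they end at the same track.
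\end{lemm}

\begin{proof}
Distinct large branches have disjoint pairs of switches. Splitting one of them leaves the other large, with the same outcome, and the two splits commute. Assume that $U$ is a single split $\{p,q\}$. Along~$W$, this branch remains large until it is split, and in the meantime no split involves $p$ or~$q$. So the first occurrence of $\{p,q\}$ in $W\,(W\under U)$ can be moved to the beginning. The general case follows by induction on the length of~$U$.
\end{proof}

\subsection{Rounds and records}

The length of a splitting sequence may be multiplied by a constant factor when the initial track is shifted. The following measure will only change by an additive constant.

\begin{defi}
A \emph{round} is a splitting sequence, possibly empty, in which no pair occurs twice. A splitting sequence has \emph{depth at most~$k$} if it is a product of $k$~rounds. We denote by $G_k(\tau)$ the product of $k$~successive rounds from~$\tau$, each continued as long as possible, the first admissible pair being chosen at each step. The \emph{record}~$R_k(\tau)$ consists of the shape of~$\tau$ and of~$G_k(\tau)$, with its outcomes.
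\end{defi}

Splitting sequences are stored together with a division into rounds. The record $R_k(\tau)$ has size~$O^*(k)$, and $R_1(\tau)$ gives the outcome at every large branch of~$\tau$.

\begin{lemm}
\label{L:Record}
$(i)$ Every splitting sequence of depth at most~$k$ from~$\tau$ is contained in~$G_k(\tau)$. After processing $R_k(\tau)$ in time~$O^*(k)$, one can run through such a sequence, choosing its splits as one goes, and obtain each outcome in bounded time.

$(ii)$ Given a splitting sequence~$U$ of depth at most~$a$ from~$\tau$, one can compute $R_k(\tau U)$ from $R_{k+a}(\tau)$, and $R_k(\tau)$ from $R_k(\tau U)$, in time $O^*(k+a)$.
\end{lemm}

\begin{proof}
$(i)$ Let $W$ have depth at most~$k$ and first round~$W_1$, and put $G=G_1(\tau)$. Then $G\,(G\under W_1)$ is a round, so $W_1\subseteq G$ by maximality. Hence $G\under W$ has depth at most $k-1$, and the inclusion follows by induction.

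For the second assertion, we use one stack for each pair, and store in it the successive outcomes of that pair, the first one on top. We keep the current shape, and pop the relevant stack at each split. By Lemma~\ref{L:Compl}, this gives the correct outcomes.

$(ii)$ By~$(i)$, we have $U\,G_k(\tau U)\subseteq G_{k+a}(\tau)$. Also, $U\under G_k(\tau)$ has depth at most~$k$, whence $G_k(\tau)\subseteq U\,G_k(\tau U)$. In both cases, we store the larger sequence in the stacks and generate the smaller one.
\end{proof}

The same stacks compute $U\under W$ in time $O^*(a)$ when $U$ and~$W$ have depth at most~$a$.

\section{Transport along a path}
\label{S:Transport}

We now compare the splitting sequences of two nearby tracks. The only serious case is that of a shift.

\begin{lemm}
\label{L:Shift}
Assume that $\rho$ and $\rho'$ differ by a shift.

$(i)$ Given a splitting sequence~$A$ of depth at most~$a$ from~$\rho$, and $R_{a+1}(\rho)$, one can compute in time $O^*(a)$ a splitting sequence~$A'$ of depth at most $a+1$ from~$\rho'$, and a forward path of length at most $N+1$ from $\rho A$ to~$\rho'A'$.

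$(ii)$ One can compute $R_k(\rho')$ from $R_{k+1}(\rho)$ in time~$O^*(k)$.
\end{lemm}

\begin{proof}
Two tracks that differ by a shift at $(x,y)$ have the same large branches, and none of these involves~$y$. With each large branch we associate a \emph{joint step}, performed on both tracks.

If the branch does not involve~$x$, we split it on both sides. The outcomes agree, and the new tracks still differ by a shift at~$(x,y)$.

If the branch is $\{x,q\}$, then on each side we split it and, if $\{y,q\}$ has become large, we split that too. Let $e_1,e_2,e_3$ be as in the definition of a shift. Let $\lambda$ be the weight of~$e_1$, and $\mu$ the total weight of $e_1$ and~$e_2$. The outcomes are as follows.
$$
\begin{array}{l|ccccc}
& r_q<\lambda & r_q=\lambda & \lambda<r_q<\mu & r_q=\mu & r_q>\mu\\
\hline
y\text{ on the right of }x & \oL & \oC & \oR\oL & \oR\oC & \oR\oR\\
y\text{ on the left of }x & \oL\oL & \oL\oC & \oL\oR & \oC & \oR
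\end{array}
$$
In particular, the outcomes on either side determine those on the other side. Let $f_1,f_2$ be the ends initially at the right and left ports of~$q$. On both sides, the result of the step has the following description.
\begin{itemize}
\item For $r_q<\lambda$, the switch~$q$ has front~$e_1$ and keeps~$f_1$. The left port of~$q$, $e_2$ and~$e_3$ are merged into~$f_2$ by $x$ and~$y$, with $x$ in front.
\item For $r_q=\lambda$, the end~$e_1$ is glued to~$f_1$, and one switch merges $e_2$ and~$e_3$ into~$f_2$.
\item For $\lambda<r_q<\mu$, the switch~$q$ has front~$e_2$. One switch merges $e_1$ and the right port of~$q$ into~$f_1$, and another merges the left port of~$q$ and~$e_3$ into~$f_2$.
\end{itemize}
The last two columns are the mirror images of the first two. So, in the two extreme columns, the tracks still differ by a shift at~$(x,y)$. In the three middle columns, they become equal up to exchanging the names $x$ and~$y$, and we say that they \emph{merge}. From then on, a joint step means the same split on both sides.

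$(i)$ We read the splits of~$A$ in order. We skip a split if it has already been performed on the side of~$\rho$. Otherwise it is available by Lemma~\ref{L:Compl}, and we perform the associated joint step. This produces a sequence $W\supseteq A$ from~$\rho$, and a sequence~$A'$ from~$\rho'$.

Before the merge, a split $\{y,q\}$ only occurs just after $\{x,q\}$, in the same step. Hence the steps caused by one round of~$A$ make a round on each side, except that the round containing the merge may have to be cut in two, just after that step. So $W$ and~$A'$ have depth at most $a+1$, and Lemma~\ref{L:Record}$(i)$ supplies all outcomes.

A split of~$W$ that is not in~$A$ is the second half $\{y,q\}$ of a step. It is the last split of~$W$ involving~$q$. Indeed, a later step involving~$q$ would begin with a split of~$A$ that involves~$q$, whereas, by Lemma~\ref{L:Compl}, the splits of~$A$ come first among the splits of~$W$ that involve a given switch. So $A\under W$ has length at most~$N$. Followed by one shift or one renaming, it leads from $\rho A$ to~$\rho'A'$.

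$(ii)$ We exchange the roles of the two tracks, and take $A=G_k(\rho')$. This sequence can be generated as we go, since each of its pairs is determined by the previous outcomes. The sequence performed on the side of~$\rho$ has depth at most $k+1$. So its outcomes can be read in $R_{k+1}(\rho)$, and the table gives those on the side of~$\rho'$.
\end{proof}

\begin{prop}
\label{P:Transport}
Assume that a path of bounded length~$r$ from $\rho$ to~$\rho'$ is given.

$(i)$ Given a splitting sequence~$A$ of depth at most~$a$ from~$\rho$, and $R_{a+2r}(\rho)$, one can compute in time~$O^*(a)$ a splitting sequence~$A'$ of depth at most $a+r$ from~$\rho'$, and a forward path of length at most $(N+1)r$ from $\rho A$ to~$\rho'A'$.

$(ii)$ One can compute $R_k(\rho')$ from $R_{k+r}(\rho)$ in time~$O^*(k)$.
\end{prop}

\begin{proof}
By induction, it suffices to treat $r=1$. A renaming is trivial, and a shift is Lemma~\ref{L:Shift}. For a split or a fold, $(ii)$ is Lemma~\ref{L:Record}$(ii)$. As for~$(i)$, if $\rho'=\rho e$ for a split~$e$, we take $A'=e\under A$ and the path $A\under e$. If $\rho=\rho'e$, we take $A'=eA$ and the empty path.
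\end{proof}

\section{Absorbing the shifts}
\label{S:Absorb}

Transport lengthens the connecting path, so it cannot be iterated as it stands. The next result brings the length back to a fixed value.

\begin{prop}
\label{P:Absorb}
There is a number $r_0=O(N^3)$, depending on~$N$ only, with the following property. For every forward path~$F$ of length~$r$ from a track~$\alpha$ to a track~$\beta$, there exist a splitting sequence~$D$ of length~$O^*(r)$ from~$\alpha$, and a forward path of length at most~$r_0$ from $\beta$ to~$\alpha D$. If $r$ is bounded, they can be computed in bounded time from $F$ and~$R_K(\alpha)$, for some bounded~$K$.
\end{prop}

The proof occupies the rest of this section. We realize~$F$ by cutting slits in a surface, and then we cut these slits again without letting one slit overtake another. This forces some slits to go further than before, and the point is that they do not go much further.

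\subsection{Slits}

We use the standard picture of unzipping a track, see~\cite[Chapter~2]{PeH}. For each branch of~$\alpha$, take a rectangle of length~$1$ whose width is the weight of the branch. At each switch, glue the ends of the left and right rectangles side by side to the end of the front rectangle. We obtain an oriented surface~$X$, foliated lengthwise by \emph{leaves} and crosswise by \emph{ties}. At a switch~$p$, the left and right rectangles meet at a boundary point, the \emph{cusp} of~$p$. From it a leaf~$\gamma_p$, which we orient and parametrize by length, enters the front rectangle.

A \emph{cut}~$Z$ is a union of \emph{slits} $\gamma_p[0,s_p]$, one for each~$p$, with disjoint interiors. The point $\gamma_p(s_p)$ is the \emph{tip} of~$p$. When two slits meet end to end, both tips disappear. Let $X_Z$ be the surface~$X$ cut open along~$Z$. If no tie of~$X_Z$ carries two tips, collapsing the ties gives a track~$\alpha(Z)$. Its switches are the tips, and its branches have lengths. With all $s_p$ equal to zero, we get~$\alpha$.

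Advancing a tip shortens its front branch and lengthens the other two. When the tip passes the end of its front branch, it crosses the tie of another tip. The track then undergoes a split if the two tips point in opposite directions. Otherwise it undergoes a shift, with an exchange of names, in which the moving tip goes towards the root of its tree.

To keep the tips apart, we make the following convention. In the construction below, the $j$th advance of a tip, all advances being numbered consecutively, stops at distance~$10^{-j}$ beyond a specified tie, unless the tip disappears. We say that it stops \emph{just beyond} that tie. All earlier positions are multiples of~$10^{-(j-1)}$, so this last stretch causes no further move. Moreover, tips placed by different advances lie on different ties of~$X$, as their positions have different numbers of decimal digits.

\begin{lemm}
\label{L:Realize}
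There are cuts $Z_0\subset Z_1\subset\dots\subset Z_h$, with $h\le Nr$, such that $Z_0$ is the trivial cut, $\alpha(Z_h)$ is similar to~$\beta$, and each~$Z_i$ is obtained from~$Z_{i-1}$ by advancing one tip just beyond the end of its front branch.
\end{lemm}

\begin{proof}
We follow~$F$, keeping a cut~$Z$ such that $\alpha(Z)$ is similar to the current track. The switches of the two tracks are matched through the left-to-right order in each tree. Shifts and renamings in~$F$ require no action.

Assume that the next move is a split $\{p,q\}$. The corresponding tips lie in the two trees of one large branch of~$\alpha(Z)$. We advance each of them until it is the root of its tree, which takes at most $N-2$ advances in all. Now the two tracks only differ by a renaming and by rotations inside the subtrees of these roots, and such rotations commute with the split. One more advance performs the split.
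\end{proof}

\subsection{Cutting without shifts}

We start again from the trivial cut, and build cuts $Y_1\subseteq\dots\subseteq Y_h$ satisfying $Y_i\supseteq Z_i$. \emph{Phase~$i$} consists in repeating the following operation as long as the current cut does not contain~$Z_i$, and $Y_i$ is its result.

Choose a tip~$u$ whose slit in~$Z_i$ extends beyond its current position, and call that slit of~$Z_i$ the \emph{guide}. Let $u=u_0,u_1,\dots,u_m$ be the successive tips from~$u$ to the root of its tree, and let $q$ be the opposite root. The leaf of~$u$ runs through the front branches of $u_0,\dots,u_m$, up to the tie of~$q$.
\begin{itemize}
\item If the guide reaches the tie of~$q$, advance~$u_m$ just beyond that tie.
\item Otherwise, the guide ends in the front branch of some~$u_k$. Advance $u_k,\dots,u_1,u_0$, in this order, just beyond the tie where the guide ends.
\end{itemize}
In the second case, the guide does not end on the tie of a tip. Indeed, it does not end at a cusp, since it would then reach an opposite tip. So its length is a non-integer multiple of~$10^{-h}$, which is not true of the position of any current tip.

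The first case performs one split. The second case performs no move, as each tip stops behind the previous one, and it completes the guide. Hence each phase terminates. Altogether, the phases perform a splitting sequence~$D$ satisfying $\alpha D=\alpha(Y_h)$.

Two properties of this construction will be used.

\smallskip
(P1) \emph{While a tip advances, except on the last stretch of length~$10^{-j}$, the interior of its tie contains a point of the guide, and there the guide has the same direction as the tip.} This is clear from the definition.

\smallskip
(P2) \emph{Let $H$ be a closed segment in the interior of the tie through a tip~$p$, which contains~$p$ and no other tip. Then $H$ can be slid backwards along the leaves of~$X$, to any earlier position $\gamma_p(s)$ with $s>0$, without meeting a cusp.} Indeed, as no shift occurs, the tie through~$p$ is carried along the leaves, except at a split $\{p,q\}$, where it is reduced to its part on one side of~$q$. So, at every earlier time, the translate of~$H$ was in the interior of the tie through~$p$, and contained no other tip. On the other hand, a cusp is at all times a tip or a boundary point of the ties that contain it.

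\begin{lemm}
\label{L:Overshoot}
For all $i$ and~$p$, the part of the slit of~$p$ in~$Y_i$ that lies outside~$Z_i$ runs through $O(N)$ branches of~$\alpha(Z_i)$, counted with multiplicity.
\end{lemm}

\begin{proof}
In each branch of~$\alpha(Z_i)$, choose a tie~$T$ of~$X_{Z_i}$ at distance $10^{-h}/2$ from one end. The last stretches mentioned in~(P1) lie within $10^{-h}/9$ of multiples of~$10^{-h}$, so they avoid~$T$. There are at most $3N/2$ branches. Hence it is enough to prove that the slit of~$p$ does not cross the interior of~$T$ twice in the same direction.

Assume that it does, at $\gamma_p(s_1)$ and then at~$\gamma_p(s_2)$. Consider the time when the tip is at~$\gamma_p(s_2)$. By~(P1), its tie contains a segment~$H$ from the tip to a point of a guide~$g$ with the same direction. We have $g\subseteq Z_i$, so $g$ avoids the interior of~$T$.

Take a width coordinate on the tie of~$X$ that contains~$T$. Let $t_1,t_2$ be the coordinates of the two crossings, the sign being chosen so that $H=[t_2,t_2+w]$ with $w>0$. By~(P2), we can slide~$H$ backwards by $s_2-s_1$. As $X$ is oriented and the crossings have the same direction, this gives the translation
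$$\varphi:[t_2,t_2+w]\longrightarrow[t_1,t_1+w].$$
No cusp is met on the way, and $g$ extends backwards up to its own cusp. So, if $g$ passes through a point~$t$ of~$H$ in the direction of the crossings, it also passes through~$\varphi(t)$ in that direction.

In particular, both $t_2+w$ and $t_1+w$ lie on~$g$. The segment between $t_1$ and~$t_2$ is interior to~$T$, so it contains neither of these points, whence $\vert t_2-t_1\vert<w$. The point~$t_1$ has already been cut at the time considered, so it is not in~$H$. Therefore $t_1<t_2$. Now apply~$\varphi$ repeatedly to $t_2+w$, until we leave~$H$. We obtain a point of~$g$ in $[t_1,t_2)$, hence in the interior of~$T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Absorb}]
Start from the cut~$Z_h$, and advance the tips one after the other to their positions in~$Y_h$, or until they disappear. While one tip moves, the tie of each other tip is contained in a fixed tie of~$X_{Z_h}$, which the moving tip meets $O(N)$ times by Lemma~\ref{L:Overshoot}. This gives a forward path of length~$O(N^3)$ from $\alpha(Z_h)$ to~$\alpha D$. As $\beta$ is similar to~$\alpha(Z_h)$, the existence of~$r_0$ follows.

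Next, we count the splits of phase~$i$. Each branch of~$\alpha(Z_i)$ runs through $O(1)$ branches of~$\alpha(Z_{i-1})$, and so does the arc $Z_i\setminus Z_{i-1}$. By Lemma~\ref{L:Overshoot}, each tip therefore visits $O(N)$ branches of~$\alpha(Z_{i-1})$ during the phase, counted with multiplicity. The current cut contains~$Z_{i-1}$, so every split takes place on a tie of~$X_{Z_{i-1}}$. Two tips that run through a branch in opposite directions cross at most once. Hence each pair is split $O(N^2)$ times in the phase, and $D$ has length $O(N^4h)$, which is~$O^*(r)$.

Finally, the construction can be carried out without knowing the weights. It uses the shapes, the lengths of the branches and slits, which have $O^*(r)$ digits, and the outcomes of the splits. The outcomes in Lemma~\ref{L:Realize} are those of~$F$. All other outcomes are needed at tracks for which a path of length~$O^*(r)$ from~$\alpha$ has already been constructed. If $r$ is bounded, Proposition~\ref{P:Transport}$(ii)$ obtains them from $R_K(\alpha)$, with $K$ bounded.
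\end{proof}

\section{The algorithm}
\label{S:Algo}

\subsection{Links}

From now on, we assume $r_0\ge5$. The relative position of two tracks will be described by a kind of fraction.

\begin{defi}
A \emph{$d$-link} from $\tau$ to~$\tau'$ is a triple $(U,J,V)$, where $U$ and~$V$ are splitting sequences of depth at most~$d$ from $\tau$ and~$\tau'$ respectively, and $J$ is a path of length at most~$r_0$ from $\tau U$ to~$\tau'V$.
\end{defi}

\begin{prop}
\label{P:Link}
There is a bounded integer $c\ge r_0$ such that the following holds.

$(i)$ From a $d$-link from $\tau$ to~$\tau'$ and $R_{k+d+c}(\tau)$, one can compute $R_k(\tau')$ in time $O^*(k+d)$.

$(ii)$ From $d$-links from $\tau$ to~$\tau'$ and from $\tau'$ to~$\tau''$, and $R_{2d+c}(\tau')$, one can compute a $(2d+c)$-link from $\tau$ to~$\tau''$ in time~$O^*(d)$.
\end{prop}

\begin{proof}
$(i)$ We go along~$U$ by Lemma~\ref{L:Record}$(ii)$, along~$J$ by Proposition~\ref{P:Transport}$(ii)$, and back along~$V$ by Lemma~\ref{L:Record}$(ii)$.

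$(ii)$ Let the links be $(U_1,J_1,V_1)$ and $(U_2,J_2,V_2)$. Both $V_1$ and~$U_2$ start from~$\tau'$. Put $A=V_1\under U_2$ and $B=U_2\under V_1$. These sequences have depth at most~$d$, and Lemma~\ref{L:Compl} gives a track
$$\nu=\tau'V_1A=\tau'U_2B.$$
Using Proposition~\ref{P:Transport}$(i)$, we transport~$A$ along the reverse of~$J_1$, and $B$ along~$J_2$. We obtain sequences $A',B'$ of depth at most $d+r_0$, and paths of bounded length from~$\nu$ to the tracks
$$\alpha=\tau U_1A'\qquad\text{and}\qquad\beta=\tau''V_2B'.$$
So we have a path of bounded length from $\alpha$ to~$\beta$. Transporting the empty sequence along it, we obtain a splitting sequence~$C$ of bounded depth from~$\beta$, and a \emph{forward} path of bounded length from $\alpha$ to~$\beta C$. Then Proposition~\ref{P:Absorb} gives a splitting sequence~$D$ of bounded length from~$\alpha$, and a path of length at most~$r_0$ from $\beta C$ to~$\alpha D$. If $J$ is the reverse of that path,
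$$(U_1A'D,\ J,\ V_2B'C)$$
is a $(2d+c)$-link from $\tau$ to~$\tau''$, for a suitable bounded~$c$.

The records used are those of $\tau'V_1$ and~$\tau'U_2$ to depth $d+2r_0$, and that of~$\alpha$ to a bounded depth. The latter is computed from a record of~$\nu$ of bounded depth. By Lemma~\ref{L:Record}$(ii)$, all of them can be obtained from $R_{2d+c}(\tau')$, after increasing~$c$ by a bounded amount.
\end{proof}

\subsection{Flips}

Let $\mathcal T$ be an ideal triangulation of an oriented punctured surface, and let $L$ be a multicurve that meets its edges minimally. An edge between two distinct triangles is a diagonal of a quadrilateral, and the \emph{flip} replaces it with the other diagonal. If $L$ meets the sides of the quadrilateral $w_1,\dots,w_4$ times, in cyclic order, the \emph{shear coordinate} of the edge is $(w_1+w_3-w_2-w_4)/2$, the sign being fixed by the orientation.

We add to~$L$ a small circle around each puncture. This does not change the shear coordinates, and now every corner of every triangle is cut off by at least one arc. We define a track $\tau(\mathcal T,L)$ as follows. Each triangle contains three switches, one for each side, with the front pointing out through that side. Each corner gives a branch, joining a left port to a right port, and each edge gives a large branch. The weights are the numbers of arcs. Thus $N$ is three times the number of triangles. At an edge $\{p,q\}$, the shear coordinate is $r_q-l_p$, so its sign is the outcome of the split.

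\begin{lemm}
\label{L:Flip}
If $\mathcal T'$ is obtained from~$\mathcal T$ by a flip, then a path of length at most~$5$ from $\tau(\mathcal T,L)$ to $\tau(\mathcal T',L)$ can be computed in bounded time from $R_1(\tau(\mathcal T,L))$.
\end{lemm}

\begin{proof}
In the quadrilateral, the arcs of~$L$ form four families that cut off the corners and, unless the shear is zero, a fifth family that joins two opposite sides. The sign of the shear tells which ones. After the split at the diagonal, the track has one branch for each family, and, at each side, a binary tree merges the two or three families that reach this side. The same description holds for $\tau(\mathcal T',L)$ split at the new diagonal. So these two tracks differ by at most two shifts and a renaming. The path consists of the first split, these moves, and a fold.
\end{proof}

\subsection{The recursion}

An \emph{instruction} is either the flip of a specified edge or a renaming. A sequence of $\ell$~instructions transforms $\tau_0=\tau(\mathcal T,L)$ into successive tracks $\tau_1,\dots,\tau_\ell$.

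\begin{prop}
\label{P:Main}
Let $k$ be bounded. Given $\tau_0$ and $\ell$~instructions, the records $R_k(\tau_0),\dots,R_k(\tau_\ell)$ can be computed in time $O^*(\ell\log\ell)$, after a precomputation that is polynomial in the total weight of~$\tau_0$.
\end{prop}

\begin{proof}
Let $c\ge k$ be as in Proposition~\ref{P:Link}. For $m$ a power of~$2$, we define a procedure~$\mathcal A_m$ with the following specification.
\begin{quote}
It receives $R_{2cm}(\tau_i)$, reads the next $m$~instructions, and returns a $c(m-1)$-link from $\tau_i$ to~$\tau_{i+m}$.
\end{quote}
The procedure~$\mathcal A_1$ prints $R_k(\tau_i)$, and returns the $0$-link given by Lemma~\ref{L:Flip} or by the renaming. The procedure~$\mathcal A_{2m}$ receives $R_{4cm}(\tau_i)$ and does the following.
\begin{enumerate}
\item It calls $\mathcal A_m$ on the prefix $R_{2cm}(\tau_i)$, and gets a link from $\tau_i$ to~$\tau_{i+m}$.
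\item It computes $R_{2cm}(\tau_{i+m})$ by Proposition~\ref{P:Link}$(i)$. This is possible because $2cm+c(m-1)+c\le4cm$.
\item It calls $\mathcal A_m$ on this record, and gets a link from $\tau_{i+m}$ to~$\tau_{i+2m}$.
\item It combines the two links by Proposition~\ref{P:Link}$(ii)$. As $2c(m-1)+c=c(2m-1)$, the record of Step~2 is deep enough, and the result is a $c(2m-1)$-link.
\end{enumerate}
The data of the pending calls are kept on a stack. A call only handles its own data, of size~$O^*(m)$, and the instructions are read once, from left to right. So the running time satisfies
$$t(2m)\le2\,t(m)+O^*(m),$$
whence $t(m)=O^*(m\log m)$.

To start, we append trivial renamings so as to have $m$~instructions, with $m$ a power of~$2$ and $\ell<m\le2\ell$. We compute $R_{2cm}(\tau_0)$ directly from the weights. The number of splits in it is at most the total weight of~$\tau_0$, and the remaining rounds are empty.
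\end{proof}

\subsection{Random access machines}
\label{S:RAM}

\begin{coro}
\label{C:RAM}
On a random access machine, the bound $O^*(\ell\log\ell)$ in Proposition~\ref{P:Main} can be replaced with~$O^*(\ell)$.
\end{coro}

\begin{proof}
We recall the argument of~\cite{HPV}, in order to follow the dependence on~$N$. Our Turing machine runs one fixed program, with a fixed number of work tapes and one stack for each pair of names. So it has a fixed alphabet, $O(N^2)$ tapes and a bounded number of states, and each of its steps can be simulated in bounded time.

Put $b=\lfloor\varepsilon\log\ell/N^2\rfloor$, where $\varepsilon>0$ is a small absolute constant. If $b=0$, then $\log\ell$ is bounded and a step by step simulation is sufficient. Otherwise, we divide the tapes into blocks of $b$~cells, each stored in one word. The effect of the next $b$~steps is determined by the state and, on each tape, by the three blocks around the head and the position of the head in them. For $\varepsilon$ small enough, there are $O^*(\sqrt\ell)$ such configurations, and we tabulate their effects in time~$O^*(\ell)$. Packing the input and unpacking the output take time~$O^*(\ell)$. The simulation itself consists of $O^*(\ell\log\ell/b)=O^*(\ell)$ look-ups in the table.
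\end{proof}

Taking $k=1$ in Proposition~\ref{P:Main} and Corollary~\ref{C:RAM}, we obtain Theorem~B.

\section{Connection with the braid order}
\label{S:Braid}

\subsection{The order and the shear coordinates}

A braid is \emph{$\sigma$-positive} if it is represented by a nonempty word in which the generator of lowest index occurs with positive exponents only. Declaring $x<y$ when $x^{-1}y$ is $\sigma$-positive defines a left-invariant linear order on~$B_n$~\cite{Dfb}. The version used in~\cite{Dal} refers to the highest index instead. The two versions are exchanged by the substitution $\sigma_i\mapsto\sigma_{n-i}$, so it is enough to treat the first one.

Consider the sphere $\mathbb C\cup\{\infty\}$ punctured at $0,1,\dots,n+1$ and~$\infty$. The generator~$\sigma_i$ acts on it by the half-twist that exchanges $i$ and~$i+1$. Let $L_n$ consist of $n$~nested circles, the $i$th one surrounding $0,\dots,i$. Let $\mathcal T_n$ be the triangulation whose edges are the two vertical half-lines from each of $1,\dots,n$, the vertical lines~$E_i$ through $i+1/2$ for $0\le i\le n$, and the real half-lines from $0$ to~$-\infty$ and from $n+1$ to~$+\infty$. It has $2n+2$ triangles.

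For a braid~$x$, let $a_i(x)$ and~$b_i(x)$ be the intersection numbers of~$x(L_n)$ with the upper and lower half-lines from~$i$, and put $\xi_i(x)=(a_i(x)-b_i(x))/2$. We use the following result.

\begin{thrm}[Dynnikov, {\cite{Dyn}, \cite[Chapter~XII]{DDRW}}]
\label{T:Dyn}
With a suitable convention for the direction of the half-twists, the following holds for every~$x$ in~$B_n$. The numbers $\xi_1(x),\dots,\xi_n(x)$ all vanish if and only if $x=1$. Otherwise, the first nonzero one is positive for $x>1$, and negative for $x<1$.
\end{thrm}

\begin{proof}[Proof of Theorem~A]
We have to compare $x=\overline{u^{-1}v}$ with~$1$. For each letter $g=\sigma_i^{\pm1}$, we fix a sequence of flips from $\mathcal T_n$ to $g^{-1}(\mathcal T_n)$. It can be chosen inside the strip between $E_{i-1}$ and~$E_{i+1}$, in the same way for all $i$ and~$n$, since any two triangulations of that strip are connected by flips~\cite{Hat}. For every multicurve~$L$, the homeomorphism~$g$ identifies $\tau(g^{-1}(\mathcal T_n),L)$ with $\tau(\mathcal T_n,g(L))$. So these flips and a renaming, none of which depends on~$L$, transform $\tau(\mathcal T_n,L)$ into $\tau(\mathcal T_n,g(L))$.

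Reading $u^{-1}v$ from right to left, we thus obtain $O(\ell)$ instructions that lead from $\tau(\mathcal T_n,L_n)$ to $\tau(\mathcal T_n,x(L_n))$. Here $N=6n+6$, and the initial total weight is~$O(n^2)$. Hence Proposition~\ref{P:Main} and Corollary~\ref{C:RAM} give the signs of the shear coordinates of~$x(L_n)$ within the announced bounds.

Put $\xi_0=0$. Up to a global sign, the shear coordinate at~$E_i$ is $\xi_{i+1}(x)-\xi_i(x)$ for $0\le i<n$. The first nonzero number among these differences is the first nonzero number among the~$\xi_i(x)$, and Theorem~\ref{T:Dyn} completes the proof.
\end{proof}

\subsection{Mapping class groups}

\begin{coro}
\label{C:MCG}
Let $S$ be an oriented surface of finite type, with at least one puncture and negative Euler characteristic. The word problem of the mapping class group of~$S$ can be solved in time~$O(\ell)$ on a random access machine, and in time $O(\ell\log\ell)$ on a multitape Turing machine.
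\end{coro}

\begin{proof}
Choose finitely many simple closed curves that fill~$S$. The mapping classes that fix each of them form a finite group, and this group embeds in a finite quotient of the mapping class group, by residual finiteness (see~\cite{FaM} for both facts). The image of a word in that quotient is computed by a finite automaton. So it remains to decide whether the class~$f$ represented by the word fixes a given curve~$L$.

Fix a triangulation~$\mathcal T$, and $k$ such that $k$~maximal rounds reduce $\tau=\tau(\mathcal T,L)$ to the empty track. As above, each generator is realized by a fixed sequence of instructions, so we can compute $R_k(\tau')$, for $\tau'=\tau(\mathcal T,f(L))$, within the announced bounds. If $f(L)=L$, this record equals~$R_k(\tau)$. Conversely, if the records are equal, the two tracks, drawn on~$S$, split in the same way down to the same family of closed loops. Then $L$ and~$f(L)$ are isotopic, as both are isotopic to the non-peripheral loops of that family.
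\end{proof}

\section{Open questions and further work}
\label{S:Open}

\subsection{The last logarithm}

Our linear bound uses table look-up, and on a Turing machine we fall short of it by a factor $\log\ell$. This factor appears because a shift may be transported through a long splitting sequence once at each level of the recursion.

\begin{ques}
For fixed~$n$, can the Dehornoy order on~$B_n$ be decided in linear time on a multitape Turing machine?
\end{ques}

We have not tried to lower the degree of the polynomial in~$n$, and we make no claim of practical efficiency.

\subsection{Normal forms and closed surfaces}

Unlike the method of~\cite{Dal}, ours compares braids without computing their normal forms.

\begin{ques}
Can the alternating normal form of~\cite{Dal}, or the greedy normal form of~\cite[Chapter~9]{Eps}, be computed within the bounds of Theorem~A?
\end{ques}

Lastly, the result of~\cite{BeS} covers closed surfaces, whereas Corollary~\ref{C:MCG} does not. Sections~\ref{S:Split} to~\ref{S:Absorb} make no use of punctures, so the main missing ingredient is a counterpart of Lemma~\ref{L:Flip}.

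\end{document}
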